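# Sharp symmetry bounds for manifolds with singly generated rational cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVito and Kennard proved that a closed, simply connected cohomogeneity one manifold with singly generated rational cohomology has the rational cohomology of a compact rank one symmetric space. We prove this for every cohomogeneity up to eight and show that it fails in cohomogeneity nine. We also give sharp bounds on the rank and dimension of the groups that can act when the conclusion fails.

## 1. Introduction

A $\mathbb{QP}^n_k$ is a smooth, closed, simply connected manifold with rational cohomology $\mathbb Q[\eta]/(\eta^{n+1})$, where $\deg\eta=k$. The pair $(n,k)$ is *standard* if $n\le1$, or $k\in\{2,4\}$, or $(n,k)=(2,8)$. All actions are smooth.

**Previous results.** Non-standard examples exist by rational surgery [Su, FS]. None is homogeneous or a biquotient, by Kapovitch–Ziller [KZ] and Totaro [T]. In looking for highly symmetric non-standard examples, DeVito and Kennard [DK] proved that none has cohomogeneity one. They also classified the even-dimensional cohomogeneity one examples, and DeVito [D] treated odd dimensions. I know of no earlier extension of their obstruction to higher cohomogeneity for general $n$.

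The recognition theorems for torus actions in [KWW, N] assume that the fixed components of certain subtori are already standard. For $n=2$, the preprint [DW] states that non-standard examples admit no circle action. We do not use these results.

**New results.**

**Theorem A.** *If a compact Lie group acts on a $\mathbb{QP}^n_k$ with cohomogeneity at most $8$, then $(n,k)$ is standard.*

**Theorem B.** *Let a compact connected Lie group $G$ act almost effectively on a non-standard $\mathbb{QP}^n_k$.*

1. *If $k\ge8$, then $\operatorname{rank}G\le k/2-1$ and $\dim G\le\dim SO(k-1)$. If $k=6$, then $\operatorname{rank}G\le3$.*
2. *If $\operatorname{rank}G\ge5$, then $n$ is odd, all rational Pontryagin classes vanish, and the cohomogeneity is at least $4n-3$.*

**Theorem C.** *For every even $k\ge6$ there is a $(k-1)$-connected $\mathbb{QP}^3_k$ with an effective $SO(k-1)$-action of cohomogeneity $9$.*

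Thus Theorem A is optimal for every even $k\ge6$, and both bounds in Theorem B(1) are attained for every even $k\ge8$. We do not extend the diffeomorphism classification of [DK] for standard parameters.

**Methods.** Section 3 is classical equivariant cohomology in the style of [H]. The idea of applying the Sylvester–Gallai theorem to weights is Skjelbred's [Sk]. Section 5 follows it, and its incidence arguments are close to those of [EK, B]. Smoothness enters through the Newton polytope of the equivariant Chern character of the tangent bundle.

Besides localization, the $G$-signature theorem and basic Lie theory, we use three facts.

* (Sylvester–Gallai) A finite non-collinear subset of a real projective space has a line containing exactly two of its points.
* ([PP]) Given $s>4$ points in the real plane, no three collinear, a set disjoint from them that meets all their connecting lines has at least $s$ points.
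* ([Su, Theorem 1.1]) A non-standard $\mathbb{QP}^2_k$ has dimension at least $32$.

## 2. Proof of Theorem C

The construction is suggested by Haefliger's knot obtained from the Borromean rings.

Let $G=SO(k-1)$ act on $V=\mathbb R\oplus\mathbb R^{k-1}$, on $S^k=S(\mathbb R\oplus V)$, and diagonally on $Y=(S^k)^3$. Choose distinct fixed points $p,q\in S^k$. The invariant spheres
$$\{(u,u,p):u\in S^k\},\qquad\{(q,u,u):u\in S^k\}$$
are disjoint. Each has normal bundle
$$TS^k\oplus V=(TS^k\oplus\mathbb R)\oplus\mathbb R^{k-1}\cong S^k\times(V\oplus V)$$
equivariantly. Attach two handles $D(\mathbb R\oplus V)\times D(V\oplus V)$ to $Y\times[0,1]$ along these spheres. This gives an oriented $G$-cobordism $Z$ from $Y$ to a closed $G$-manifold $M$.

The space $Z$ is simply connected. Its only homology in degrees strictly between $0$ and $2k$ is
$$H_k(Z)=\mathbb Z^3/\langle e_1+e_2,\ e_2+e_3\rangle\cong\mathbb Z.$$
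Up to homotopy, $Z$ is obtained from $M$ by attaching $2k$-cells. So $M$ is $(k-1)$-connected, and by Poincaré duality its cohomology is $\mathbb Z$ in degrees $0,k,2k,3k$ and zero otherwise.

The class $e_1^*-e_2^*+e_3^*\in H^k(Y)$ extends to a class $\eta$ on $Z$. Since $k$ is even, $\eta^3[M]=\eta^3[Y]=-6$. Hence $M$ is a $\mathbb{QP}^3_k$.

The manifolds $M$ and $Y$ share an invariant open set, so both have principal orbit $SO(k-1)/SO(k-4)$. This orbit has dimension $3k-9$. ∎

## 3. Fixed point data

From now on $M$ is a non-standard $\mathbb{QP}^n_k$. Thus $k=2m$ with $m\ge3$, and $n\ge2$. Let a torus $T$ of rank $r\ge1$ act almost effectively, with fixed set $F=\bigsqcup F_i$. We regard $R=H^*(BT;\mathbb Q)$ as a ring of polynomials on $\mathfrak t$, graded by polynomial degree.

Lift $\eta$ to $H_T^*(M)$, which is a free $R$-module on $1,\eta,\dots,\eta^n$. By localization, $\eta$ generates $\prod_iH_T^*(F_i)$ over the fraction field of $R$. Therefore $H^*(F_i)=\mathbb Q[\eta_i]/(\eta_i^{n_i+1})$ with $\sum(n_i+1)=n+1$, and
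$$\eta|_{F_i}=a_i+w_i\eta_i+\cdots,$$
where the $a_i\in R$ are distinct forms of degree $m$. If $n_i=0$, then $F_i$ is a point and $w_i$ is omitted. Otherwise $\eta_i$ has some even degree $2m_i$, and $w_i$ is a nonzero form of degree $m-m_i$. Put $\Delta_{ij}=a_i-a_j$.

Let $P\subset\mathfrak t^*$ be a rational subspace and $K$ the subtorus that it annihilates. The preceding paragraph applies to $K$. So every component $N$ of $M^K$ has singly generated cohomology and positive Euler characteristic, and hence contains some $F_i$. Two components $F_i,F_j$ lie in the same $N$ exactly when $\Delta_{ij}\equiv0\bmod P$.

If $\dim N>0$, let its generator have degree $2m_N$, and lift it to $\zeta\in H^*_{T/K}(N)$. For $F_i\subset N$ write $\zeta|_{F_i}=b_i+v_i\eta_i+\cdots$, with $b_i,v_i\in\operatorname{Sym}P$. We have $\eta|_N=\varphi(\zeta)$ for a polynomial $\varphi$ over $R$. The preceding paragraph, applied to $K$, gives $\varphi'(0)\not\equiv0\bmod P$. Hence, for $F_i,F_j\subset N$,
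$$\Delta_{ij}=(b_i-b_j)u_{ij},\qquad w_i=v_iu_{ii},\qquad u_{ij}\equiv u_{ii}\equiv\varphi'(0)\not\equiv0\bmod P.\tag{1}$$

**Lemma 3.1.** *The product of the normal weights at $F_i$ is a nonzero constant times $w_i^{n_i}\prod_{j\ne i}\Delta_{ij}^{n_j+1}$.*

*Proof.* Take $P=\langle\alpha\rangle$ for a weight $\alpha$ at $F_i$, and let $N\supset F_i$. By (1), $\alpha$ divides the stated polynomial to order
$$n_i(m_N-m_i)+m_N\sum_{j\ne i,\ F_j\subset N}(n_j+1)=\tfrac12(\dim N-\dim F_i).$$
This is the number of weights proportional to $\alpha$. The two polynomials also have the same degree. ∎

So all $\Delta_{ij}$ and $w_i$ *split*, meaning that they are products of rational linear forms. Write $\deg_Pf$ for the number of factors of $f$ in $P$, counted with multiplicity. For distinct $F_i,F_j\subset N$, equation (1) gives
$$\deg_P\Delta_{ij}=m_N,\qquad\deg_Pw_i=m_N-m_i.\tag{2}$$
The weights at each $F_i$ span $\mathfrak t^*$, since the action is almost effective.

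Let $\mathrm{ch}$ be the equivariant Chern character of $TM\otimes\mathbb C$. Its restriction to a point of $F_i$ is the character $\chi_i=\sum e^\lambda$ of the complexified tangent representation.

**Lemma 3.2.**

1. *$\Delta_{ij}$ divides the power series $\chi_i-\chi_j$.*
2. *Suppose $\dim P=1$ and $N^T$ consists of two points. Then the weights in $P$ at these two points agree up to sign.*
3. *If $F$ is finite and all $\Delta_{ij}$ are proportional, then the $\chi_i$ are not all equal.*

*Proof.* (1) holds because $\mathrm{ch}$ is a polynomial in $\eta$ with power series coefficients.

(2) Here $N$ is a rational sphere. The $G$-signature theorem gives $\prod\coth(\lambda_jt)=\prod\coth(\lambda_j't)$ for the positive weights of the circle $T/K$. Expanding in $e^{-2t}$ shows that the smallest weights agree. Cancel them and repeat.

(3) Let $e_i$ be the Euler class at $F_i$. Localization gives $\sum_ia_i^s/e_i=0$ for $0\le s<n$. So $e_i=C\prod_{j\ne i}\Delta_{ij}$ with $C$ independent of $i$. Write $\Delta_{ij}=(c_i-c_j)\Delta$ with $c_0<\dots<c_n$. As $n\ge2$, we have $\prod_{j\ne0}|c_0-c_j|>\prod_{j\ne1}|c_1-c_j|$. Thus $e_0\ne\pm e_1$. ∎

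## 4. Newton polytopes and connected fixed sets

**Lemma 4.1.** *Let $D=\sum c_\lambda e^\lambda$ be a nonzero finite sum. Suppose $D$ is divisible by a product of $q$ real linear forms, which lie on $d$ distinct lines and span a space of dimension $s$. Then:*

1. *$D$ has at least $2^{s-1}(q-s+2)$ terms.*
2. *If $s\ge3$, the exponents of $D$ do not all lie on those $d$ lines.*

*Proof.* Let $\Pi$ be the convex hull of the exponents, and suppose $\alpha^\mu\mid D$. Distinct exponentials on $\alpha^\perp$ are linearly independent. So the part of $D$ supported on any affine line parallel to $\alpha$ is itself divisible by $\alpha^\mu$. By Vandermonde's determinant, this part is zero or has at least $\mu+1$ terms.

Consequently, every face of $\Pi$ maximizing a functional in $\alpha^\perp$ contains a segment parallel to $\alpha$. The open normal cone of each vertex therefore lies in one chamber of the arrangement of the $d$ hyperplanes $\alpha^\perp$. Start with $s$ independent hyperplanes and add the others one at a time. This shows that there are at least $2^s+(d-s)2^{s-1}$ chambers, and hence at least that many vertices.

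For $s\ge3$ this number is at least $4(d-1)>2d$. The convex hull of a finite subset of $d$ lines through the origin has at most $2d$ vertices. This proves (2).

Apply the same argument inside $\alpha^\perp$, which the other hyperplanes cut into at least $2^{s-1}$ chambers. It gives at least $2^{s-1}$ edges parallel to $\alpha$, each with at least $\mu-1$ exponents in its interior. Adding these exponents to the vertices proves (1). ∎

**Proposition 4.2.** *Let $T$ be a maximal torus of a compact connected group $G$ acting almost effectively on $M$. Suppose $F$ is connected. Then:*

1. *$r\le m-1$ and $\dim G\le(m-1)(2m-1)=\dim SO(k-1)$.*
2. *The cohomogeneity is at least $4n-3$.*
3. *If $r\ge3$, the rational Pontryagin classes of $M$ vanish and $n$ is odd.*

*Proof.* Write $F=F_0$ and normalize $a_0=0$. By Lemma 3.1, the weights lie on the $d\le m-1$ distinct lines spanned by the factors of $w_0$.

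(1) These lines span $\mathfrak t^*$, so $r\le d$. The Weyl group permutes them. Let $c$ be a Coxeter element of a simple factor of $G$, with Coxeter number $h$. Some weight has a nonzero component in the $e^{2\pi i/h}$-eigenspace of $c$. The $c$-orbit of its line has at least $h/2$ elements, so $h\le2d$. A simple group has dimension $(h+1)$ times its rank. Therefore $\dim G\le r(2d+1)\le(m-1)(2m-1)$.

(2) Let $K$ be the identity component of the kernel of a weight. Then $N=M^K$ is connected and $m_N\ge m_0+1\ge2$, so $\dim N\ge4n$.

Choose $p\in N$ whose isotropy group $H$ has least dimension and, subject to that, fewest components. Let $S$ be the slice at $p$. Nearby points of $N$ have the same orbit type, so $S^K=S^H$. Also
$$\dim(T_p(Gp))^K\le\dim Z_G(K)-\dim K\le3.$$
Hence the cohomogeneity is at least $\dim S^H\ge\dim N-3$.

(3) Write $\mathrm{ch}=\sum_{j=0}^nC_j\eta^j$. Suppose $C_j\ne0$ for some $j\ge1$, and take the least such $j$. The coefficient of $\eta_0^j$ in $\mathrm{ch}|_F$ is then $C_jw_0^j$. Decomposing $TM|_F$ into weight bundles shows that this coefficient is a finite sum $\sum c_\lambda e^\lambda$ supported on the lines of $w_0$. This contradicts Lemma 4.1(2).

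So $\mathrm{ch}=C_0$, and the rational Pontryagin classes vanish. The signature is then zero, so $n$ is odd. ∎

## 5. Disconnected fixed sets

In this section $F$ is disconnected. We regard linear factors as points of the real projective space of $\mathfrak t^*$. The *rank* of a set of points is the dimension of its linear span. A *quadrangle* is a set of four coplanar points, no three collinear.

A *configuration* consists of a nonempty finite set of red points and a disjoint finite set of blue points with positive masses, subject to one rule:

> A line containing $s\ge1$ red points has total blue mass $s-1$.

**Lemma 5.1.** *In a configuration, the blue points lie in the span of the red points, and this span has rank at most $3$. If the rank is $3$, then:*

1. *The blue points are not collinear.*
2. *Suppose there are at most five red points, or there are six and all masses are at least $1$. Then the red points form a quadrangle, and the blue points are its three diagonal points, each of mass $1$.*

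*Proof.* A line through a blue and a red point contains a second red point. This gives the first claim.

Suppose the rank is at least $4$. Project from a red point $\alpha$ and apply Sylvester–Gallai. We get a plane whose red points lie on exactly two lines through $\alpha$. Its blue points lie on the same two lines. Choose a red point other than $\alpha$ on each line. The line joining them has no blue point, a contradiction.

(1) Suppose a line contains all blue points. It contains no red point, since a line joining such a point to a red point off it would have no blue point. Send it to infinity, and take three consecutive vertices of the convex hull of the red points. The line through the middle vertex parallel to the chord joining the other two has a blue point and just one red point. This is impossible.

(2) The lines through any blue point partition the red points into classes of size at least two. Suppose a line $L$ contains three red points, and let $o$ be a blue point on $L$. The red points off $L$ number at most three, so they lie on one line $L'$ through $o$.

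A line joining red points of $L$ and $L'$ contains a blue point. Projection from this blue point maps the red points of $L$ bijectively onto those of $L'$, and is affine when $o$ is at infinity. There are at most two such affine bijections. But each red point of $L$ must be sent to a given red point of $L'$ by one of them, a contradiction.

So no three red points are collinear, and their number is even. If it is six, the total blue mass is five. There are then at most five blue points, contrary to [PP]. So it is four, and the description of the blue points follows. ∎

Let $V_{ij}$ be the span of the factors of $\Delta_{ij}$.

**Lemma 5.2.** *Suppose $n_i\ge1$ and $j\ne i$. Colour the factors of $\Delta_{ij}$ red. Colour the remaining factors of $w_i$ blue, with mass equal to multiplicity divided by $m_i$. This is a configuration. In particular, $V_{ij}$ contains the factors of $w_i$, and $\dim V_{ij}\le3$.*

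*Proof.* By (2), $\deg_P\Delta_{ij}-\deg_Pw_i=m_i$ whenever $P$ contains a red point. Apply this to a line and to each red point on it. ∎

Call a triple $(i,j,l)$ of distinct indices *proper* if $a_i,a_j,a_l$ are not collinear. For a proper triple write
$$\Delta_{ij}=gA,\qquad\Delta_{jl}=gB,\qquad\Delta_{li}=gC,$$
where $A+B+C=0$ and $A,B,C$ are nonconstant and pairwise coprime. We regard their factors as points of three colours. The *rank of the triple* is the rank of these coloured points.

Call a point $\varepsilon$ *extra* if $A,B,C$ are nonzero and proportional modulo $\varepsilon$. Every factor of $g$ is extra, by (1). So is every linear factor of a fourth member of the pencil spanned by $A$ and $B$.

**Lemma 5.3.** *For a proper triple the following hold.*

1. *If a rational subspace $P$ contains two colours, then $\deg_PA=\deg_PB=\deg_PC$. The three products of the factors in $P$ are linearly dependent.*
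2. *Extra points lie in the span of the coloured points. If an extra point exists, the rank is at most $3$, and rank $3$ forces $\deg A\ge3$.*
3. *The coloured points lie in the span of the factors of $B$ and any one factor of $A$. The rank is at most $4$. If it is $4$, the factors of $A$ alone have rank $4$.*

*The same statements hold with the colours permuted.*

*Proof.* (1) follows from equations (1) and (2).

(2) By unique factorization modulo an extra point $\varepsilon$, any line through $\varepsilon$ and a coloured point contains all three colours. This gives the first claim.

The coloured points in a plane through $\varepsilon$ cannot lie on exactly two lines through $\varepsilon$. If they did, the line joining an $A$-point on one to a $B$-point on the other would contain no $C$-point. The remaining claims follow by projecting from $\varepsilon$ and applying Sylvester–Gallai.

(3) Let $\alpha$ be a factor of $A$ of multiplicity $\mu$, and project from $\alpha$. Colour a line $P$ through $\alpha$ red if it contains a $B$-point, or equivalently a $C$-point. Colour any other line $P$ through $\alpha$ blue if it contains a further $A$-point, and give it mass $(\deg_PA-\mu)/\mu$.

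If a plane $Q$ contains exactly the red lines $P_1,\dots,P_s$, with $s\ge1$, then
$$\deg_QA=\deg_QB=\sum\deg_{P_j}B=\sum\deg_{P_j}A.$$
The last sum counts $\alpha^\mu$ exactly $s$ times, so $Q$ has blue mass $s-1$. Thus the projection is a configuration, and Lemma 5.1 gives all three claims. ∎

**Lemma 5.4.** *Suppose $r\ge3$.*

1. *For each $i$, some $V_{ij}$ has dimension at least $3$. No $V_{ij}$ has dimension $1$.*
2. *If $F$ is finite, the $\Delta_{ij}$ are not all proportional.*

*Proof.* (1) Suppose $V_{ij}$ and $V_{il}$ have dimension at most $2$ and neither contains the other. Then $(i,j,l)$ is proper. If both dimensions are $1$, then $g$ is constant. Otherwise Lemma 5.3(3) shows that both dimensions are $2$, that $V_{ij}$ contains no $C$-point, and that $V_{il}$ contains no $A$-point. Again $g$ is constant, since a line through an extra point and an $A$-point contains a $C$-point.

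Modulo $V_{ij}\cap V_{il}$ we thus have $B\equiv b\beta^m+c\gamma^m$, with $bc\ne0$ and $\beta,\gamma$ independent. This does not split over $\mathbb R$, because $m\ge3$.

So for fixed $i$, the spaces $V_{ij}$ of dimension at most $2$ are nested. By Lemmas 3.1 and 5.2, the $V_{ij}$ together span $\mathfrak t^*$. Hence one has dimension at least $3$. If $\dim V_{ij}=1$, Lemma 5.3(3) would give $\dim V_{il}\le2$ for all $l$, a contradiction.

(2) Otherwise all weights lie on the lines of the factors of $\Delta_{01}$. Lemmas 3.2(1) and 4.1(2) then make all $\chi_i$ equal, contrary to Lemma 3.2(3). ∎

**Proposition 5.5.** *If $F$ is disconnected and $r\ge4$, then $r=4$, $F$ is finite, and $n\ge3$. In every triple the three differences are pairwise coprime, and one of them has at least seven distinct factors. In particular $m\ge7$.*

*Proof.* Choose $V_{01}$ of dimension at least $3$. If its dimension were $3$, some triple $(0,1,l)$ would be proper of rank at least $4$, contradicting Lemma 5.3(3). So $\dim V_{01}\ge4$.

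By the same lemma, if one of the three spaces of a triple has dimension at least $4$, then all three coincide. Hence every $V_{ij}$ equals $\mathfrak t^*$. By Lemma 5.2, $F$ is finite. By Lemma 5.4(2) a proper triple exists, so $r=4$.

No proper triple has an extra point, by Lemma 5.3(2). Three collinear $a_i$, together with an $a_l$ off their line, would give a pencil with four split members. So all triples are proper, and each has $g$ constant.

In a given triple choose a coloured point $\alpha$ of least multiplicity $\mu$, say a factor of $A$. The configuration in the proof of Lemma 5.3(3) has all masses at least $1$. We claim that it has at least seven red points.

Suppose not. By Lemma 5.1 it is a quadrangle with masses $1$. The plane spanned by two red lines $P,P'$ then has exactly one $A$-point $\alpha'$ off $P\cup P'$, and $\alpha'$ has multiplicity $\mu$. Every line from a $B$-point of $P$ to a $C$-point of $P'$ passes through $\alpha'$. So $P$ has exactly one $B$-point $\beta$, and it has multiplicity $\mu$. Likewise $P$ has exactly one $C$-point $\gamma$. By Lemma 5.3(1), the powers $\alpha^\mu,\beta^\mu,\gamma^\mu$ are linearly dependent. Hence $\mu=1$ and $m=4$. Since $M$ is non-standard, $n\ge3$.

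Now every $\Delta_{ij}$ has four independent factors, so this description applies at every coloured point of every triple. Use the factors $x_1,\dots,x_4$ of $\Delta_{01}$ as a basis. For $l\ge2$, the factors of $\Delta_{0l}$ modulo any $x_s$ form a quadrangle whose diagonal points are the other three basis vectors. Such a quadrangle has the form $(\pm b:\pm b':\pm b'')$. It follows that the factors of $\Delta_{0l}$ form one orbit under even sign changes, with all coordinates nonzero.

Rescale so that $x_1+x_2+x_3+x_4$ divides $\Delta_{02}$. Then $\Delta_{02}$ and $\Delta_{12}$ correspond to the two orbits of points $(\pm1:\pm1:\pm1:\pm1)$. The factors of $\Delta_{03}$ are also invariant under even sign changes in the basis given by $\Delta_{02}$. These include the double transpositions of $x_1,\dots,x_4$. So each factor of $\Delta_{03}$ has coordinates of equal absolute value, and therefore $\Delta_{03}\propto\Delta_{12}$.

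By symmetry, all three pairs of opposite sides of the quadrangle $a_0,a_1,a_2,a_3$ are parallel. This is impossible over $\mathbb R$. The claim follows, and so $B$ has at least seven distinct factors.

Finally suppose $n=2$. By Lemma 3.2(2), the weights proportional to factors of $\Delta_{01}$ cancel in $\chi_0-\chi_1$. So $\chi_0-\chi_1$ has at most $4m$ terms. It is nonzero because $\Delta_{02}$ and $\Delta_{12}$ are coprime. Lemma 4.1(1) gives $8(m-2)\le4m$, contradicting $m\ge7$. ∎

**Proof of Theorem B.** Let $T$ be a maximal torus. If $F$ is connected, apply Proposition 4.2. Otherwise Proposition 5.5 leaves two possibilities. Either $r\le3$ and $\dim G\le21=\dim SO(7)$, or $r=4$, $k\ge14$ and $\dim G\le52$. Both satisfy (1), and neither arises in (2). ∎

## 6. Proof of Theorem A

Suppose $G$ acts on the non-standard manifold $M$ with cohomogeneity at most $8$. We may assume that $G$ acts almost effectively and is a product of a torus and simply connected simple groups. Then
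$$2mn\le\dim G+8.\tag{3}$$
Let $T$ be a maximal torus and $W$ the Weyl group. Average $\eta$ over $W$, so that $W$ permutes the polynomials $a_i$ exactly as it permutes the $F_i$.

If $n=2$, Propositions 4.2(3) and 5.5 give $r\le3$. Then $\dim M\le29$, contrary to [Su]. So $n\ge3$. By Proposition 4.2(2), $F$ is disconnected, and hence $r\le4$.

### 6.1. Rank four

Here $m\ge7$. By (3), $G$ has type $B_4$, $C_4$ or $F_4$, and $n\le4$. The group $W$ contains a quaternion group with centre $\pm1$, and the quaternion group does not embed in $S_5$. So $-1$ fixes every $a_i$, and $m$ is even. Now (3) forces $G=F_4$, $n=3$ and $m\le10$.

The two long and the two short simple reflections generate commuting copies of $S_3$. These cannot both inject into $S_4$. So the kernel of $W\to S_4$ contains an element of order three from one of them. It therefore contains the normal closure of that element, which is the rotation subgroup of a copy of $W(D_4)$. In suitable coordinates, every $\Delta_{ij}$ is thus invariant under even permutations and even sign changes.

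Under this group, a point with exactly two nonzero coordinates has an orbit of size at least $12$. A point with three, or with four of unequal absolute values, has an orbit of size at least $16$. Only three orbits remain, each of size four. The three pairwise coprime differences in a triple then have four distinct factors each. This contradicts Proposition 5.5.

Hence $r\le3$, and (3) leaves the following cases.

| $(n,m)$ | type of $G$ |
|---|---|
| $(3,3)$ | $B_2$, $G_2$, $A_2\times A_1$, or a rank three group containing $B_2$ or $G_2$ |
| $(4,3)$ or $(3,4)$ | $B_3$, $C_3$, $G_2\times A_1$ |

We will use one observation several times.

$(*)$ *If $m=3$ and $-1\in W$, then every element of order three in $W$ fixes every $F_i$.*

Indeed, the nonzero $a_i$ form at most two pairs $\pm a$, so $W$ acts through a $2$-group.

### 6.2. The group $B_2$, with $n=m=3$

Let $\rho\in W$ be the rotation of order four. Some $a_i=a$ is nonzero. Since $\rho^2a=-a$, the values $\pm a,\pm\rho a$ are distinct. So $F$ consists of four points.

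Let $g=\gcd(a,\rho a)$. Its set of factors is $W$-invariant, so it has degree $0$ or $2$. Suppose the degree is $2$. Then the factors of $g$ are proportional to roots. As $a$ is fixed by a reflection, $a=g\ell$ with $\ell$ proportional to a root. The forms $\ell,\rho\ell,\ell\pm\rho\ell$ represent all four root directions. So a factor of $g$ divides one difference twice and another exactly once, contrary to (2).

Thus $a,\rho a,a\pm\rho a$ are pairwise coprime. Points with opposite values of $a_i$ have the same character. Let $\lambda_1,\lambda_2,\lambda_3$ be the weights that divide $a$, at the point with value $a$. By Lemma 3.2(1) and (2),
$$\sum_j(\cosh\lambda_j-\cosh\rho\lambda_j)$$
is divisible by the sextic $(a-\rho a)(a+\rho a)$. So its terms of degrees two and four vanish.

Identify the rational weight space with $\mathbb Q(i)$, and let $\nu_j\in\mathbb Q(i)$ be the square of the number $\lambda_j$. The two vanishing conditions give
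$$\sum\nu_j=0,\qquad\sum|\nu_j|\,\nu_j=0.$$
If the $\nu_j$ lie on one real line, then after reordering $|\nu_3|=|\nu_1|+|\nu_2|$ and $|\nu_3|^2=|\nu_1|^2+|\nu_2|^2$, which is impossible. Otherwise the two relations are proportional, so the $|\nu_j|$ are equal. Then $\nu_1/\nu_2$ is a primitive cube root of unity in $\mathbb Q(i)$, which is also impossible.

### 6.3. The group $G_2$, with $n=m=3$

Identify the weight lattice with $\mathbb Z[\omega]$, where $\omega=e^{2\pi i/3}$. The roots are the elements of norm $1$ or $3$. By $(*)$, the rotation $\rho$ given by multiplication by $\omega$ fixes every $F_i$.

Suppose $n_i\ge1$. The factors of $w_i$ form a $\rho$-invariant set of at most two points, so $w_i$ is constant and $m_i=3$. Then (2) makes $\Delta_{ij}$ a constant times the cube of a linear form, which is not $\rho$-invariant. So $F$ consists of four points, with values $\pm a,\pm b$.

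At each point of $F$ the weights, up to sign, form three $\rho$-orbits. The sum of the three norms is the same at all four points, since $\chi_i-\chi_j$ has no quadratic term. The isotropy algebra contains $\mathfrak t$ and is $\rho$-invariant. It is proper, because $-1\in W$ moves the point. So it is $\mathfrak{su}(3)$ or $\mathfrak t$.

In the first case the tangent representation contains $\mathfrak g/\mathfrak{su}(3)=\mathbb C^3$ and has no zero weight. It is therefore $3\mathbb C^3$ or $\mathbb C^3\oplus S^2\mathbb C^3$, with norm sum $3$ or $6$. In the second case the weights are the roots and an orbit $\lambda,\omega\lambda,\omega^2\lambda$. The norm sum is $4+|\lambda|^2$, which is neither $3$ nor $6$.

So the same case occurs at all four points. In the first case all $\chi_i$ are equal and all $\Delta_{ij}$ are proportional, contrary to Lemma 3.2(3). Thus the isotropy algebra at each point of $F$ is $\mathfrak t$.

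At the point $p$ with value $a$, the three orbits of weights give the cubics $a$, $a-b$, $a+b$. Two of these come from the short and long roots, so no two of the three are proportional. Hence $\lambda$ is not proportional to a root, and $|\lambda|^2\ge7$. The same holds at the other points of $F$.

*All isotropy algebras in $M$ are abelian.* Otherwise some point $q$ has isotropy algebra $\mathfrak l\cong\mathfrak{su}(2)$, with a maximal circle $K\subset T$. The component of $M^K$ through $q$ contains a point of $F$, say $p$, and is a surface. If $K$ were annihilated by a root, this surface would lie in $Gp$, which is impossible. So we may assume that $K$ is annihilated by $\lambda$.

As $K$-representations, $T_qM\cong T_pM\cong\mathfrak g\oplus2\mathbb C_w$, where $w>0$ is the restriction of $\pm\omega\lambda$. The slice at $q$ is therefore $\mathfrak l\oplus2\mathbb C_w$ as a $K$-representation. The positive weight $\theta$ of $\mathfrak l$ is the restriction of a root. For every root $\beta$,
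$$|\det(\lambda,\omega\lambda)|=\tfrac{\sqrt3}{2}|\lambda|^2>\sqrt3\,|\lambda|\ge|\det(\lambda,\beta)|,$$
so $w>\theta$. The slice is an $\mathfrak l$-representation whose highest weight $w$ has multiplicity two. So the positive weight $w-\theta$ has multiplicity at least two. But its positive weights are $\theta,w,w$. This contradiction proves the claim.

The common kernel in $T$ of $\lambda$ and $\omega\lambda$ has order $|\lambda|^2$. This number has a prime factor $\ell\ge5$, since otherwise $\lambda$ would be a unit times $2^s(\sqrt{-3})^{s'}$, and so proportional to a root. Let $\Gamma$ be the Sylow $\ell$-subgroup of the kernel. It is $\rho$-invariant, and the common kernel of a $\rho$-orbit of roots has order $1$ or $3$. Hence $\mathfrak g^\Gamma=\mathfrak t$.

The component $X$ of $M^\Gamma$ through $p$ is thus a closed $T$-invariant $6$-manifold. For $q\in X$, the group $\Gamma$ acts trivially on the torus $G_q^0$, because $GL_2(\mathbb Z)$ has no $\ell$-torsion. So $\mathfrak g_q\subset\mathfrak t$, and $\mathfrak g/\mathfrak t$ injects into $T_qM/T_qX$.

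It follows that $G\times_TX\to M$ is a local diffeomorphism of closed connected $18$-manifolds. Since $M$ is simply connected, it is a diffeomorphism. Then $G_p=T$, contradicting the fact that $\rho$ fixes $p$.

### 6.4. Rank three, with $m=3$

For $r=3$ and $m\le4$, Section 5 gives the following.

* **(R1)** For each $i$, some $V_{ij}$ has dimension $3$. None has dimension $1$.
* **(R2)** If $n_i\ge1$, then $m=4$ and $m_i=1$. Whenever $\dim V_{ij}=3$, the factors of $\Delta_{ij}$ then form a quadrangle, and $w_i$ is the product of its diagonal points.
* **(R3)** A proper triple of rank $3$ has $\deg g\le m-3$.
* **(R4)** If $F$ is finite, the $\Delta_{ij}$ are not all proportional.

Let $m=3$. Then $F$ is finite, and there is a proper triple of rank $3$ with $g$ constant. So $M^K$ is disconnected for every two-dimensional subtorus $K$. Sections 6.2 and 6.3 used only $n=m=3$ and the disconnectedness of the fixed set of the maximal torus. For $n=3$ they therefore exclude every $G$ containing $B_2$ or $G_2$.

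For $B_3$ and $C_3$, observation $(*)$ shows that the rotation group of the tetrahedron fixes every $a_i$. So every $a_i$ is a multiple of the product of the three coordinates, contrary to (R4).

There remain $A_2\times A_1$ with $n=3$ and $G_2\times A_1$ with $n=4$. Use orthonormal coordinates $x,y$ for the first factor, put $v=x+iy$, and let $t$ be the coordinate for $A_1$. Let $\rho$ be the rotation $v\mapsto\omega v$ and $\sigma$ the reflection $t\mapsto-t$. Every $\rho$-invariant cubic has the form
$$e+u,\qquad e=ct^3+c't|v|^2,\qquad u=\operatorname{Re}(\kappa v^3).\tag{4}$$

Suppose $\rho$ fixes all $F_i$. If $\sigma$ exchanges two of them, their difference has the form $e$. This splits only if it is a multiple of $t^3$, contrary to (R1). So $\sigma$ fixes all $F_i$. Then no difference involves $t$, again contrary to (R1).

Otherwise $n=3$ by $(*)$, and $\rho$ fixes $F_0$ and cycles $F_1,F_2,F_3$. The involution $\sigma$ commutes with $\rho$, so it fixes all four points. A reflection of the first factor, which we take to be $y\mapsto-y$, fixes $F_0$ and $F_1$.

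So $\Delta_{01}$ is even in $t$ and in $y$. It splits and has rank three by (R1), so $\Delta_{01}=x(bt^2+cy^2)$ with $bc\ne0$. Since $4xy^2=x|v|^2-\operatorname{Re}v^3$, subtracting its two rotates gives
$$\Delta_{23}\propto y\,(4bt^2+cx^2+cy^2).$$
This does not split, a contradiction.

### 6.5. The group $G_2\times A_1$, with $n=3$ and $m=4$

Keep the notation $x,y,v,t,\rho,\sigma$.

**Case 1: $\rho$ fixes every $F_i$.** Each $\Delta_{ij}$ is $t$ times a cubic of the form (4). If $\sigma$ fixed two components, their difference would be $te$, and hence a multiple of $t^4$. By (R1), $\sigma$ therefore fixes at most one component.

Suppose $n_i\ge1$. By (R2), the factors of $w_i$ form a non-collinear $\rho$-orbit. Such an orbit is not $\sigma$-invariant, so $\sigma$ moves $F_i$. There are then exactly two components, and their difference is $tu$. Its factors do not form a quadrangle, contrary to (R2).

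So $F$ has four points, and we may take $\sigma=(01)(23)$. Equation (1) with $P=\langle t\rangle$ gives $\Delta_{01}=2tu$ and $\Delta_{23}=2stu$ for a constant $s\ne0$. Then
$$\Delta_{02}=t\,(e+(1-s)u),\qquad\Delta_{03}=t\,(e+(1+s)u),$$
where $e\ne0$ by (R4). A split $\rho$-invariant cubic that involves $t$ is a multiple of
$$\prod_{j=0}^2\bigl(t+\operatorname{Re}(\omega^j\lambda v)\bigr)=t^3-\tfrac34|\lambda|^2\,t|v|^2+\tfrac14\operatorname{Re}(\lambda^3v^3).$$
So its part $e$ determines $|\kappa|$ in (4). Hence $|1-s|=|1+s|$, contradicting $s\ne0$.

**Case 2: $\rho$ fixes $F_0$ and cycles the points $F_1,F_2,F_3$.** The central involutions of $W$ fix all four points, and a reflection $y\mapsto-y$ fixes $F_0$ and $F_1$. So
$$\Delta_{01}=ct^4+t^2(bx^2+b'y^2)+Ax^4+Bx^2y^2+Cy^4$$
for real constants $c,b,b',A,B,C$. This polynomial has rank three by (R1). The triple $(0,1,2)$ is proper, since $1$ is the only real eigenvalue of $\rho$. One of the axes $x,y$ is a short root direction and the other a long one. So neither $x+y$ nor $x-y$ is proportional to a rational form.

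Subtracting the two rotates of $\Delta_{01}$ gives
$$\Delta_{23}\propto xy\,\bigl(2(b-b')t^2+(A+B-3C)x^2+(3A-B-C)y^2\bigr).\tag{5}$$
This splits, so one of its three coefficients vanishes. The factors of $\Delta_{01}$ are invariant under sign changes. Up to scale and exchange of $x$ and $y$, there are thus three possibilities.

* $\Delta_{01}=\prod(t\pm px\pm qy)$ with $pq\ne0$. By (5), $p^2/q^2\in\{1,3,\frac13\}$. The value $1$ makes $x+y$ proportional to a rational form. For the other two values, $\Delta_{01}=(t^2-\lambda^2)(t^2-(\rho\lambda)^2)$ for a linear form $\lambda$. Then $\Delta_{01}$ and $\Delta_{02}$ share a quadratic factor, contrary to (R3).
* $\Delta_{01}=(t^2-p^2x^2)(t^2-q^2y^2)$ with $pq\ne0$. By (5), $p^2=q^2$, which is again excluded by rationality.
* $\Delta_{01}=(t^2-p^2x^2)(bx^2+b'y^2)$ with $b'\ne0$ and $bb'\le0$. If $p=0$, the common factor $t^2$ contradicts (R3). Otherwise (5) forces $b=-b'$, which is excluded by rationality.

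### 6.6. The groups $B_3$ and $C_3$, with $n=3$ and $m=4$

Here $W$ consists of the signed permutations of coordinates $x,y,z$. It acts on the quartics $a_i$ through $W/\{\pm1\}\cong S_4$. If this action is not faithful, the sign changes act trivially. Let $\rho$ be a cyclic permutation of the coordinates.

**Case 1: $S_4$ acts faithfully.** Then $F$ has four points, and one value $a_1$ is symmetric in $x,y,z$. With $a_2=a_1(-x,y,z)$ we get
$$\Delta_{12}=x(y+z)\bigl(c\,yz+c'(x^2+y^2+z^2)\bigr).$$
Splitting forces $c'=0$. Then $\Delta_{12}\propto xyz(y+z)$, and likewise $\Delta_{13}\propto xyz(x+z)$. This contradicts (R3).

**Case 2: the sign changes act trivially, but $\rho$ does not.** Then $W$ fixes one point $F_0$ and permutes three others. For the point $F_1$ fixed by $y\leftrightarrow z$,
$$\Delta_{10}=cx^4+c'y^2z^2+s(x^4+y^4+z^4)+s'(x^2y^2+y^2z^2+z^2x^2).$$
Hence $\Delta_{12}=(x^2-y^2)(c(x^2+y^2)-c'z^2)$. So $c=0$ and $c'\ne0$.

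A split quartic in $x^2,y^2,z^2$ is either a multiple of $\prod(x\pm py\pm qz)$ or a product of two diagonal quadratics, each in at most two variables. If $s\ne0$, only the first form is possible, and $p^4=q^4=1$. Then $\Delta_{10}$ is symmetric, contradicting $c'\ne0$.

So $s=0$. If $s'\ne0$, the leading coefficient of $\Delta_{10}$ in $x$ is $s'(y^2+z^2)$, which does not split. Thus $\Delta_{10}\propto y^2z^2$. This contradicts (R1) at $F_0$.

**Case 3: the sign changes and $\rho$ act trivially.** The only orbits of at most four points under these elements are the three axes and the four diagonals. So every $\Delta_{ij}$ is a multiple of $\prod(x\pm y\pm z)$.

By (R4), some $n_i$ is positive. For each such $i$, (R2) gives $m_i=1$ and $w_i\propto xyz$. By Lemma 3.1, each $F_i$ has $3-n_i$ weights on each diagonal and $n_i$ weights on each axis.

No weight is proportional to a root of type $x\pm y$. So the subgroup generated by these roots fixes $F$ pointwise.

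For $C_3$, this subgroup is $Sp(3)$. A representation of $Sp(3)$ with a weight on a diagonal and without the weight $x+y$ has a quaternionic summand with at least $14$ distinct weights. A real such representation has dimension at least $28>\dim M$, a contradiction.

For $B_3$, the subgroup is $Spin(6)=SU(4)$. Its irreducible real representations of dimension at most $24$ that have no root as a weight are $\mathbb R$, $\mathbb R^6$, $\mathbb C^4$ and $S^2\mathbb C^4$. For the last three, the sum of the squares of the weights, one from each pair $\pm\lambda$, is $1$, $1$ and $6$ times $x^2+y^2+z^2$.

The summand $S^2\mathbb C^4$ has two weights on each axis, so it cannot occur where $n_i\le1$. Such a component exists, and its sum of squares is $3(x^2+y^2+z^2)$. This sum is independent of $i$ by Lemma 3.2(1). So $S^2\mathbb C^4$ never occurs, and the normal bundle of $F_i$ is
$$(\mathbb C^4\otimes_{\mathbb C}E_i)\oplus(\mathbb R^6\otimes_{\mathbb R}E_i'),$$
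where $E_i$ has complex rank $3-n_i$ and $E_i'$ has real rank $n_i$.

The component of $\mathrm{ch}$ in $H^8_T(M)$ is $c\eta$ plus an element of $R$, for some $c\in\mathbb Q$. If two components have equal $n_i$, they have equal characters, so $c=0$. The fourth power sums of the weights of $\mathbb C^4$ and $\mathbb R^6$ differ, so in that case all $n_i$ are equal. This leaves two possibilities, each with exactly two components.

*Suppose $n_0=n_1=1$ and $c=0$.* The four weights $\alpha$ of $\mathbb C^4$ satisfy $\sum\alpha^3=\pm3xyz\ne0$. The coefficient of $\eta_0$ in the component of $\mathrm{ch}|_{F_0}$ just considered vanishes, so $c_1(E_0)=0$ rationally.

Take $P=\langle\alpha\rangle$. The corresponding $N$ has dimension $6$ and contains $F_0$ and $F_1$. Normalize its degree two generator $\zeta$ by $b_1=0$. Then $\zeta^2|_{F_1}=0$, and localization gives
$$0=\int_N\zeta^2=\pm\int_{F_0}\frac{(b_0+v_0\eta_0)^2}{\alpha^2}=\pm\frac{2b_0v_0}{\alpha^2}\int_{F_0}\eta_0\ne0,$$
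a contradiction.

*Suppose $n_0=2$ and $n_1=0$.* Orient the four-manifold $F_0$ so that its intersection form is positive definite. Take $P=\langle x\rangle$. The component $N\supset F_0$ has $N^T=F_0$, so
$$0=\int_N1=\pm\int_{F_0}\frac1{x^2-p_1(E_0')}.$$
Hence $p_1(E_0')=0$ rationally. Since $H^4(M;\mathbb Q)=0$, the signature theorem gives
$$0=p_1(M)[F_0]=p_1(F_0)[F_0]+4c_1(E_0)^2[F_0]\ge3.$$
This last contradiction proves Theorem A. ∎
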